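\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\blambda}{\boldsymbol{\lambda}}

\begin{document}

\title[An elementary proof of PPC in higher dimensions]{An elementary proof of metric Poissonian pair correlation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq 2$. Bera, Das and Mukhopadhyay proved that a power saving in the joint additive energy of $d$ strictly increasing sequences of natural numbers implies metric Poissonian pair correlation in the sup-norm. We give a short, self-contained proof of their theorem. Fourier series, general bounds for GCD sums and the random zeta function are not needed: the main step is a count of segments in a planar grid. The argument also works when the saving is only $(\log N)^{2d+1+\epsilon}$, and it covers the $2$-norm in every dimension $d\geq 2$.
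\end{abstract}

\maketitle

\section{Introduction}

Write $\|x\|$ for the distance from a real number $x$ to $\mathbb{Z}$. A real sequence $(x_n)$ has Poissonian pair correlation (PPC) if
\[
\lim_{N\to\infty}\frac1N\#\Big\{1\leq m\neq n\leq N:\|x_n-x_m\|\leq\frac sN\Big\}=2s\qquad\text{for every }s>0.
\]
The metric theory goes back to Rudnick and Sarnak~\cite{RS}. It asks for which integer sequences $(a_n)$ the dilate $(a_n\alpha)$ has PPC for almost every $\alpha$. Aistleitner, Larcher and Lewko~\cite{ALL} showed that it is enough for $a_1<\dots<a_N$ to have additive energy $O(N^{3-\delta})$. Bloom and Walker~\cite{BW} reduced the required saving to a large power of $\log N$.

Versions of PPC in several dimensions are due to Hinrichs et al.~\cite{HKLSU} for the sup-norm and to Steinerberger~\cite{St} for the $2$-norm. From now on $d\geq2$, and
\[
\ba_n=(a_n^{(1)},\dots,a_n^{(d)}),
\]
where each $(a_n^{(i)})$ is a strictly increasing sequence of natural numbers. Vectors are multiplied coordinate by coordinate. For $p\in\{2,\infty\}$ and $\bx\in\mathbb{R}^d$, let $\|\bx\|_p$ be the $p$-norm of $(\|x_1\|,\dots,\|x_d\|)$, and put
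\[
R_{2,p}^{(d)}(s,\balpha,N):=\frac1N\#\Big\{1\leq m\neq n\leq N:\|(\ba_n-\ba_m)\balpha\|_p\leq\frac{s}{N^{1/d}}\Big\}.
\]

\begin{definition}
The sequence $(\ba_n)$ has metric Poissonian pair correlation in the $p$-norm ($p$-MPPC) if, for almost all $\balpha\in\mathbb{R}^d$,
\[
\lim_{N\to\infty}R_{2,p}^{(d)}(s,\balpha,N)=\omega_p s^d\qquad\text{for every }s>0.
\]
Here $\omega_p$ is the volume of the unit ball of the $p$-norm on $\mathbb{R}^d$, so that $\omega_\infty=2^d$.
\end{definition}

\begin{definition}[Joint additive energy]
The joint additive energy of the first $N$ terms is
\[
E_N:=\#\{1\leq m,n,k,l\leq N:\ba_m+\ba_n=\ba_k+\ba_l\}.
\]
\end{definition}

Our aim is a simple proof of the main theorem of Bera, Das and Mukhopadhyay.

\begin{theorem}[{\cite[Theorem 1.1]{BDM}}]\label{main}
If $E_N=O(N^{3-\delta})$ for some $\delta>0$, then $(\ba_n)$ has $\infty$-MPPC.
\end{theorem}

The proof in \cite{BDM} uses Fourier series to bound the variance of $R_{2,\infty}^{(d)}$ by a $d$-dimensional GCD sum at the critical exponent $1/2$. That sum is then estimated by the method of Lewko and Radziwi{\l\l}~\cite{LR}, which rests on high moments of the random zeta function. (For the later extension to real sequences, see \cite{BDM2}.)

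We avoid these steps by exploiting the assumption $d\geq2$. The correlation between two differences $\ba_n-\ba_m$ and $\ba_l-\ba_k$ is governed by the heights of the $d$ ratios of their coordinates. Terms in which all the heights are small are counted directly by the energy. If one height is large, that coordinate already provides the saving, and in a second coordinate it suffices to have a bound that loses a logarithm. Such a bound, Proposition~\ref{grid}, holds for every increasing sequence and follows from the Cauchy--Schwarz inequality along the lines of a grid. No result from the literature is used.

A different choice of parameters gives more.

\begin{theorem}\label{log}
Let $\epsilon>0$, and assume one of the following:
\begin{itemize}
\item[(i)] $E_N=O\big(N^3/(\log N)^{2d+1+\epsilon}\big)$;
\item[(ii)] the $d$ sequences $(a_n^{(i)})$ coincide, and $E_N=O\big(N^3/(\log N)^{1+\epsilon}\big)$.
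\end{itemize}
Then $(\ba_n)$ has both $\infty$-MPPC and $2$-MPPC.
\end{theorem}

Part (i) contains \cite[Theorem 1.4]{BDM}, which gives $2$-MPPC for $d=2$ under a saving of $\exp((\log N)^{1/2+\delta})$. Part (ii) was proved by means of GCD sums in \cite{HKLSU} for the sup-norm and in \cite[Theorem 1.3]{BDM} for the $2$-norm.

\begin{remark}
The closest earlier argument is that of Bloom and Walker, who applied incidence geometry to the one-dimensional problem. Following Murphy, Roche-Newton and Shkredov~\cite{MRS}, they deduce from the Szemer\'edi--Trotter theorem that $(a_l-a_k)/(a_n-a_m)$ lies in a given finite set $Z$ for $O(N^3|Z|^{1/2})$ quadruples \cite[Section 3]{BW}. They then feed this into the random zeta function method. Up to a constant, Proposition~\ref{grid} also follows from their count by dyadic summation. What we add is a direct proof of it, and the observation that for $d\geq2$ it makes the theory of GCD sums unnecessary. Our argument does not recover the one-dimensional theorems of \cite{ALL,BW}.
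\end{remark}

\begin{remark}
Several other devices are borrowed. The use of neighbouring points in a Cartesian product comes from elementary sum-product and incidence arguments of Solymosi~\cite{So} and of Solymosi and Tardos~\cite{ST}. A truncation related to ours appears, in dimension one, in the work of Bloom, Chow, Gafni and Walker~\cite{BCGW}. Overlap estimates such as Lemma~\ref{overlap} are classical in metric number theory (see \cite{Ha}), and the passage from a variance bound to almost everywhere convergence is the usual one \cite{RS,ALL}.
\end{remark}

\textbf{Notation:}
\begin{itemize}
\item $\mathbb{T}=\mathbb{R}/\mathbb{Z}$. Since $R_{2,p}^{(d)}$ is $\mathbb{Z}^d$-periodic in $\balpha$, we take $\balpha$ uniformly distributed on $\mathbb{T}^d$, and $\mathbb{E}$ and $\Var$ refer to this distribution.
\item The \emph{height} of a positive rational $r/t$ in lowest terms is $H(r/t):=r+t$. At most $u-1$ positive rationals have height $u$.
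\item $\mathcal{Q}_N$ is the set of quadruples $q=(m,n,k,l)$ with $1\leq m<n\leq N$ and $1\leq k<l\leq N$. For $q\in\mathcal{Q}_N$ and $1\leq i\leq d$ we write
\[
h_i=h_i(q):=H\bigg(\frac{a_l^{(i)}-a_k^{(i)}}{a_n^{(i)}-a_m^{(i)}}\bigg).
\]
\end{itemize}

\section{Joint additive energy}

The energy is needed only for the quadruples whose heights are all small.

\begin{lemma}\label{energy}
For every $T\geq1$,
\[
\sum_{\substack{q\in\mathcal{Q}_N\\ h_1,\dots,h_d\leq T}}\frac1{h_1\cdots h_d}\leq T^dE_N.
\]
\end{lemma}

\begin{proof}
For $\bv\in\mathbb{Q}_{>0}^d$, let $\mathcal{R}(\bv)$ be the number of pairs $m<n\leq N$ with $\ba_n-\ba_m=\bv$. Fix $\blambda\in\mathbb{Q}_{>0}^d$. By the Cauchy--Schwarz inequality, the number of $q\in\mathcal{Q}_N$ with $\ba_l-\ba_k=\blambda(\ba_n-\ba_m)$ is
\[
\sum_{\bv}\mathcal{R}(\bv)\mathcal{R}(\blambda\bv)\leq\sum_{\bv}\mathcal{R}(\bv)^2\leq E_N.
\]
These quadruples have $h_i=H(\lambda_i)$. Now sum over $\blambda$, using $\sum_{H(\lambda)\leq T}1/H(\lambda)\leq T$ in each coordinate.
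\end{proof}

\section{Height sums}

The next estimate concerns a single coordinate and makes no assumption on the energy.

\begin{proposition}\label{grid}
For each $1\leq i\leq d$,
\[
\sum_{q\in\mathcal{Q}_N}\frac1{h_i(q)}\leq2N^3(1+\log N).
\]
\end{proposition}

\begin{proof}
Write $a_n=a_n^{(i)}$ and $h=h_i$, and consider the grid $\{a_1,\dots,a_N\}^2$ in the plane. Identify $q=(m,n,k,l)$ with the segment from $(a_m,a_k)$ to $(a_n,a_l)$. Then $\mathcal{Q}_N$ is the set of all segments of positive slope that join two grid points, and $h(q)$ is the height of the slope of $q$. Put
\[
g(q):=(n-m)+(l-k),
\]
and call $q$ a \emph{step} if it contains no grid point other than its ends.

Let $\ell$ be a line of positive slope containing exactly $j+1\geq2$ grid points. It carries $j(j+1)/2\leq j^2$ segments, of which $j$ are steps. The sum of $g$ over these steps telescopes and is at most $2N$. Hence, by the Cauchy--Schwarz inequality,
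\[
j^2\leq2N\sum_{\text{steps }q\subset\ell}\frac1{g(q)}.
\]
All the segments on $\ell$ have the same value of $h$. Dividing by this value and summing over $\ell$, we obtain
\begin{equation}\label{steps}
\sum_{q\in\mathcal{Q}_N}\frac1{h(q)}\leq2N\sum_{\text{steps }q}\frac1{g(q)h(q)}\leq N\sum_{\text{steps }q}\Big(\frac1{g(q)^2}+\frac1{h(q)^2}\Big).
\end{equation}

Now consider the steps with a given left end; there are at most $N^2$ of them. Such a step is determined by the pair of positive integers $(n-m,l-k)$, so at most $u-1$ of them have $g=u$. It is also determined by its slope, so at most $u-1$ of them have $h=u$. Separating the values $u\leq N$ from the rest, we see that each of $\sum g^{-2}$ and $\sum h^{-2}$, taken over these steps, is at most
\[
\sum_{2\leq u\leq N}\frac{u-1}{u^2}+N^2\cdot\frac1{N^2}\leq\log N+1.
\]
There are $N^2$ choices for the left end, so the proposition follows from \eqref{steps}.
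\end{proof}

\section{Proof of Theorem \ref{main}}

We first bound the overlap of two events in one coordinate.

\begin{lemma}\label{overlap}
Let $I\subset\mathbb{T}$ be an arc of length $L$, and let $v,w$ be positive integers. Then the set of $\alpha\in\mathbb{T}$ with $v\alpha\in I$ and $w\alpha\in I$ has measure at most $L\big(L+2/H(w/v)\big)$.
\end{lemma}

\begin{proof}
Multiplication by a positive integer preserves the measure on $\mathbb{T}$, so we may assume that $v$ and $w$ are coprime. By symmetry we may also assume $v\geq w$. Averaging over the translations $\alpha\mapsto\alpha+j/v$ shows that the measure in question equals
\[
\int_{\mathbb{T}}\mathbf{1}_I(v\alpha)\,\frac1v\sum_{j=0}^{v-1}\mathbf{1}_I\Big(w\alpha+\frac{wj}v\Big)\,d\alpha.
\]
The $v$ points $w\alpha+wj/v$ are equally spaced on $\mathbb{T}$, so at most $vL+1$ of them lie in $I$. The integral is therefore at most $L(L+1/v)$, and $1/v\leq2/(v+w)$.
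\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $B\subset\mathbb{T}^d$ put
\[
X_N(B):=\frac2N\#\{1\leq m<n\leq N:(\ba_n-\ba_m)\balpha\in B\}.
\]
Let $N\geq2$ and $T\geq1$, and let $B$ be a product of $d$ arcs of length $L\leq1$. Each pair $m<n$ is counted with probability $L^d$, so $\mathbb{E}X_N(B)=(N-1)L^d$. As the coordinates of $\balpha$ are independent, Lemma~\ref{overlap} gives
\[
\Var X_N(B)\leq\frac{4L^d}{N^2}\sum_{q\in\mathcal{Q}_N}\bigg(\prod_{i=1}^d\Big(L+\frac2{h_i}\Big)-L^d\bigg)
\ll_d\frac{L^d}{N^2}\sum_{q\in\mathcal{Q}_N}\bigg(L\sum_{i=1}^d\frac1{h_i}+\frac1{h_1\cdots h_d}\bigg).
\]
Indeed, when the product is expanded, every term other than $L^d$ and $2^d/(h_1\cdots h_d)$ contains both a factor $L$ and a factor $1/h_i$.

If $h_j>T$ for some $j$, choose $i\neq j$, which is possible because $d\geq2$. Then $1/(h_1\cdots h_d)\leq1/(Th_i)$. The remaining quadruples are those of Lemma~\ref{energy}. Together with Proposition~\ref{grid}, this yields
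\begin{equation}\label{variance}
\Var X_N(B)\ll_d NL^d\bigg(\Big(L+\frac1T\Big)\log N+\frac{T^dE_N}{N^3}\bigg).
\end{equation}

Fix $s>0$ and abbreviate $R_{2,\infty}^{(d)}(s,\balpha,N)$ to $R(s,N)$. For large $N$ we have $R(s,N)=X_N(B)$, where $B$ is the closed cube with centre $0$ and side $L=2sN^{-1/d}$. Take $T=(\log N)^3$ in \eqref{variance}. Since $E_N=O(N^{3-\delta})$, we find
\[
\mathbb{E}R(s,N)=(2s)^d\Big(1-\frac1N\Big),\qquad\Var R(s,N)\ll(\log N)^{-2},
\]
with an implied constant independent of $N$. These variances are summable along $N_j:=\lfloor\exp(j^{2/3})\rfloor$. Hence $\sum_j\big(R(s,N_j)-\mathbb{E}R(s,N_j)\big)^2$ has finite expectation and converges almost everywhere. It follows that, for almost all $\balpha$,
\[
R(s,N_j)\to(2s)^d\qquad\text{for every rational }s>0.
\]

Fix such an $\balpha$, a real $s>0$, and rationals $0<s_1<s<s_2$. Given $N$, choose $j$ with $N_j\leq N<N_{j+1}$. Since $N_{j+1}/N_j\to1$, for large $N$ we have $s_1N_j^{-1/d}\leq sN^{-1/d}\leq s_2N_{j+1}^{-1/d}$, and so
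\begin{equation}\label{sandwich}
\frac{N_j}{N}R(s_1,N_j)\leq R(s,N)\leq\frac{N_{j+1}}{N}R(s_2,N_{j+1}).
\end{equation}
As $N\to\infty$, the outer terms tend to $(2s_1)^d$ and $(2s_2)^d$. Letting $s_1,s_2\to s$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{log}}

\begin{proof}
For a bounded set $K\subset\mathbb{R}^d$, put $Y_N(K):=X_N(B)$, where $B$ is the image of $N^{-1/d}K$ in $\mathbb{T}^d$. First let $K$ be a fixed half-open dyadic cube, so that $\mathbb{E}Y_N(K)\to\vol K$. Set
\[
\eta=\frac{\epsilon}{d+1},\qquad T=(\log N)^{2+\eta}.
\]
In case (i), \eqref{variance} gives
\begin{equation}\label{logvariance}
\Var Y_N(K)\ll(\log N)^{-1-\eta}.
\end{equation}
In case (ii), only the vectors $\blambda=(\lambda,\dots,\lambda)$ contribute in the proof of Lemma~\ref{energy}. The factor $T^d$ in that lemma, and hence in \eqref{variance}, may then be replaced by $\sum_{H(\lambda)\leq T}H(\lambda)^{-d}\leq\log T$. So \eqref{logvariance} holds in this case too.

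Choose $\theta$ with $1/(1+\eta)<\theta<1$, and now let $N_j:=\lfloor\exp(j^\theta)\rfloor$. Then $N_{j+1}/N_j\to1$, and the variances \eqref{logvariance} are summable along $N_j$. As before, for almost all $\balpha$ we have
\begin{equation}\label{cubes}
Y_{N_j}(K)\to\vol K
\end{equation}
for all of the countably many dyadic cubes $K$. Fix such an $\balpha$. If $K$ is a finite disjoint union of dyadic cubes, then reduction modulo $\mathbb{Z}^d$ is injective on $N^{-1/d}K$ for large $N$, so \eqref{cubes} extends to $K$ by additivity.

Finally, let $K\subset\mathbb{R}^d$ be the closed ball of the $p$-norm with centre $0$ and radius $s$, where $p\in\{2,\infty\}$. It lies between two such unions whose volumes are arbitrarily close, and $Y_N$ is monotone under inclusion. Thus \eqref{cubes} holds for this ball, which says that $R_{2,p}^{(d)}(s,\balpha,N_j)\to\omega_ps^d$. The inequalities \eqref{sandwich} are valid for either norm, and they give convergence along all $N$.
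\end{proof}

\end{document}
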